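\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\step#1#2{\par\medskip\noindent{\it Step~#1. #2}\ }
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\title[A short proof of the bi-Sobolev approximation theorem]
{A short proof of the approximation theorem\\for bi-Sobolev planar homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pratelli proved that a planar $W^{1,1}$ homeomorphism with $W^{1,1}$ inverse can be approximated, together with its inverse, by diffeomorphisms and by piecewise affine homeomorphisms. We give an elementary proof which uses no earlier approximation or Sobolev extension theorem; in particular, it does not use the work of Hencl and Pratelli on which the original proof is built. There are two main points. First, an arbitrary triangulation of a polygon by diagonals gives a homeomorphic extension with the right $W^{1,1}$ estimate. Second, the strong convergence of the inverses is automatic.
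\end{abstract}

\maketitle

\section{Introduction}

A homeomorphism $u:\Omega\to\Delta$ between open subsets of $\R^2$ is called bi-Sobolev if $u\in W^{1,1}(\Omega)$ and $u^{-1}\in W^{1,1}(\Delta)$. The exponent $1$ is special in the plane. Indeed, a sense-preserving diffeomorphism satisfies
\begin{equation}\label{formal}
\int_\Delta \zeta\, Du^{-1}=\int_\Omega \zeta(u)\,\adj Du
\end{equation}
for every test function $\zeta$, and $M\mapsto \adj M$ is a linear isometry of the $2\times2$ matrices. One can therefore hope that a $W^{1,1}$ control on a map gives the same control on its inverse.

Nonlinear elasticity leads to two approximation problems, which go back to Ball and Evans (see \cite{IKO,HP,P} for the history).\\
{\bf Question 1.} Is every planar $W^{1,p}$ homeomorphism a strong limit of diffeomorphisms, or of piecewise affine homeomorphisms?\\
{\bf Question 2.} If the inverse is also in $W^{1,p}$, can the inverses be made to converge strongly too?\\
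Question~1 was settled by Iwaniec, Kovalev and Onninen~\cite{IKO} for $p>1$, and by Hencl and Pratelli~\cite{HP} for $p=1$. Question~2 was answered by Daneri and Pratelli~\cite{DP} for bi-Lipschitz maps, and by Pratelli~\cite{P} for $p=1$. This last result is the one we prove here.

\begin{theoremA}[Pratelli]
Let $\Omega\subseteq\R^2$ be open, let $u:\Omega\to\Delta$ be a bi-Sobolev homeomorphism, and let $\eta>0$. There are both a diffeomorphism and a piecewise affine homeomorphism $u_\eta$ of $\Omega$ onto $\Delta$ such that
\begin{equation}\label{estimate}
\|u-u_\eta\|_{L^\infty}+\|u^{-1}-u_\eta^{-1}\|_{L^\infty}+\|Du-Du_\eta\|_{L^1}+\|Du^{-1}-Du_\eta^{-1}\|_{L^1}\leq\eta\,.
\end{equation}
If $u$ extends continuously to $\overline\Omega$, then $u_\eta$ does too, with the same boundary values. If in addition $\Omega$ is a polygon and $u$ is piecewise linear on $\partial\Omega$, then the piecewise affine $u_\eta$ can be taken with finitely many triangles.
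\end{theoremA}

In the last claim, $\Omega$ may have holes and $u$ need not be injective on $\partial\Omega$. The linear pieces of $u|_{\partial\Omega}$ are understood to be non-constant. This reading is forced, because an affine map which is constant on a side of a triangle is not injective inside it.

The proof in~\cite{P} relies on the construction of~\cite{HP}, where most of the difficulty lies. There, the squares of a grid are classified according to the Lebesgue points and the rank of $Du$. The bad squares and the rank-one squares are then filled by two long extension theorems, based on shortest paths inside polygons. We replace all this by a single estimate: a piecewise linear injective map $\varphi$ on the boundary of a convex polygon $Q$ has a piecewise affine homeomorphic extension $h$ with
\[
\int_Q|Dh-M|\leq \mathcal H^1(\partial Q)\int_{\partial Q}|D_\tau\varphi-M\tau|\,,
\]
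where $\tau$ is the unit tangent and $M$ is \emph{any} given matrix (Proposition~\ref{ext}). The proof is a short induction on a triangulation. Since $M$ is arbitrary, all the cells of the grid are treated alike. Moreover, we never have to estimate the inverse of the map we build: Theorem~\ref{inverse} deduces from~\eqref{formal} that the last term of~\eqref{estimate} tends to zero whenever the other three do.

As far as we know, these two statements are new. The scheme around them is not: choosing a grid, making the map piecewise linear on it, and extending to the cells is the plan of~\cite{DP,HP,DPP}. The paper~\cite{DPP} also replaces arcs by chords, and contains an estimate in terms of $D_\tau\varphi-M\tau$ for non-degenerate $M$. Copying a triangulation onto a convex polygon is a classical way to build homeomorphisms, see for instance~\cite{ASS}.

Section~\ref{prelim} contains the standard tools. Apart from the area formula and textbook facts on Sobolev functions and plane topology, everything is proved. The two main points are in Section~\ref{main}, and Theorem~A is obtained in Section~\ref{approx}.

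\section{Preliminaries and known facts}\label{prelim}

We use the Euclidean norm on matrices, and identify a matrix $M$ with the map $x\mapsto Mx$. We write $J_f=\det Df$, $\ell(Q)$ for the perimeter of a polygon $Q$, and $V(f,\Gamma)$ for the total variation of $f$ along a polygonal curve $\Gamma$. A continuous map is \emph{piecewise affine} if it is affine on the triangles of a locally finite triangulation. Any locally finite subdivision into convex polygons would do, since it can be refined to a triangulation. Finally, $C_0(\Omega)$ denotes the continuous maps which are arbitrarily small outside compact subsets of $\Omega$.

We quote the area formula in the following form, see~\cite{H}.

\begin{lemma}[Area formula]\label{area}
If $u:\Omega\to\Delta$ is a $W^{1,1}$ homeomorphism, there is a Borel null set $Z\subseteq\Omega$ such that, for every non-negative or integrable Borel function $f$ on $\Delta$,
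\[
\int_\Omega f(u)\,|J_u|=\int_{\Delta\setminus u(Z)}f\,.
\]
\end{lemma}

The grid is chosen by Fubini's theorem.

\begin{lemma}\label{grid}
Let $P$ be a closed square, and let $f:P\to\R^2$ be continuous and $W^{1,1}$, with $V(f,\partial P)<\infty$. For every $\eps>0$ we can divide $P$ into finitely many rectangles $Q$ of diameter less than $\eps$, and find matrices $M_Q$, so that
\begin{equation}\label{gridest}
\sum_Q\bigg(\int_Q|Df-M_Q|+\ell(Q)\,V(f-M_Q,\partial Q)\bigg)<\eps\,.
\end{equation}
\end{lemma}
\begin{proof}
We may assume $P=[0,1]^2$. Fix $\sigma>0$ and a continuous matrix field $F$ on $P$ with $\int_P|Df-F|<\sigma$. Divide $P$ into $n$ equal vertical strips. In each strip $S$ choose a vertical unit segment $L$, along which $f$ is absolutely continuous with derivative $D_2f$, such that $\int_L|Df-F|\leq n\int_S|Df-F|$. Do the same horizontally.

These $2n$ segments cut $P$ into rectangles $Q$ with $\ell(Q)\leq 8/n$. Let $M_Q$ be the value of $F$ at the center of $Q$, so that $|F-M_Q|\leq\sigma$ on $Q$ for large $n$. Each segment is counted twice in the boundaries of the rectangles, hence
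\[
\sum_Q V(f-M_Q,\partial Q)\leq 8n\sigma+C\,,\qquad C=V(f,\partial P)+4\|F\|_{L^\infty}\,.
\]
The sum in~\eqref{gridest} is then at most $66\sigma+8C/n$. Take $\sigma$ small, and then $n$ large.
\end{proof}

Next we make a map piecewise linear on a grid. Consider a family of simple polygons, the \emph{cells}, with disjoint interiors and each meeting only finitely many others. Suppose that the boundary of each cell is divided into finitely many segments, the \emph{edges}, and that two different edges share at most an endpoint. For a single arc, the existence of fine injective interpolations is in~\cite{BG}.

\begin{lemma}\label{linear}
Let $f$ be a map from the union of the edges to $\R^2$ which is continuous and injective on the boundary of each cell $Q$, and let numbers $\delta_Q>0$ be given. There is a map $\varphi$ on the same set such that:
\begin{enumerate}
\item[(i)] on each $\partial Q$, $\varphi$ is piecewise linear and injective, and $|\varphi-f|<\delta_Q$;
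\item[(ii)] on each edge $e$, we have $\varphi(e)\subseteq\conv f(e)$ and $V(\varphi-M,e)\leq V(f-M,e)$ for every matrix $M$; if $f$ is affine on $e$, then $\varphi=f$ on $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Our only operation is to replace a map, on a subsegment of an edge, by the affine map with the same values at the two ends. Hence (ii) is automatic.

For each endpoint $a$ of an edge take a small closed disk $B_a$ centered at $f(a)$. For every cell containing $a$, we ask that $B_a$ miss the disks of the other endpoints of that cell, and the images of its edges not containing $a$. On an edge $[a,b]$, let $a'$ be the last point mapped into $B_a$, and $b'$ the first point after $a'$ mapped into $B_b$. Perform the replacement on $[a,a']$ and $[b',b]$, and call $\psi$ the result. On a given $\partial Q$, the middle parts of the edges go to disjoint arcs avoiding the open disks, and the end parts go to distinct radii. So $\psi$ is injective on $\partial Q$. It is as close to $f$ as we wish, because $a'\to a$ and $b'\to b$ as the disks shrink.

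Now fix an edge $e=[a,b]$ and $\rho>0$. Among the partitions $a=t_0<\dots<t_m=b$ for which the points $p_i=\psi(t_i)$ satisfy $|p_{i+1}-p_i|\leq\rho$, choose one with $m$ minimal. Let $\varphi$ be the corresponding piecewise linear interpolation of $\psi$. By minimality, $|p_j-p_i|>\rho$ whenever $j\geq i+2$. Thus consecutive segments do not overlap. Nor can $[p_i,p_{i+1}]$ meet $[p_j,p_{j+1}]$ for $j\geq i+2$, since the triangle inequality would give $|p_i-p_j|+|p_{i+1}-p_{j+1}|\leq2\rho$. So $\varphi$ is injective on $e$.

As $\rho\to0$ the mesh of the partition tends to $0$, since $\psi$ is injective on $e$. Hence $\varphi\to\psi$ uniformly, and eventually $\varphi=\psi$ on fixed neighborhoods of $a$ and $b$ in $e$. The image under $\psi$ of the rest of $e$ has positive distance from the images of the other edges of the same cell. So (i) holds if $\rho=\rho(e)$ is small enough for each $e$.
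\end{proof}

Global injectivity will come from the degree.

\begin{lemma}\label{degree}
Let $u:\Omega\to\Delta$ be a sense-preserving homeomorphism. Let $v:\Omega\to\R^2$ be smooth or piecewise affine, with $J_v>0$ and $v-u\in C_0(\Omega)$. Then $v$ is a homeomorphism of $\Omega$ onto $\Delta$.
\end{lemma}
\begin{proof}
The map $v$ is open. In the piecewise affine case, this is because the images of the triangles around a point follow one another in the same sense, and so cover a neighborhood of its image.

Let $y\notin\partial\Delta$. Outside some compact subset of $\Omega$ we have $|v-u|<|u-y|$. So $v$ has the same degree as $u$ at $y$, namely $1$ if $y\in\Delta$ and $0$ otherwise. It follows that $\Delta\subseteq v(\Omega)$, that almost every point of $\Delta$ has exactly one preimage, and that almost every point outside $\overline\Delta$ has none. The set $v(\Omega)\setminus\overline\Delta$ and the set of points with at least two preimages are open, and $\partial\Delta$ is nowhere dense. Hence both sets are empty, and $v$ is a homeomorphism onto a subset of $\overline\Delta$.

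Finally, suppose that $v(x)\in\partial\Delta$, and take $x_j\in\Omega$ with $u(x_j)\to v(x)$. The points $x_j$ leave every compact subset of $\Omega$, so also $v(x_j)\to v(x)$. Then $x_j\to x$, a contradiction.
\end{proof}

The passage from piecewise affine maps to diffeomorphisms is due to Mora-Corral and Pratelli~\cite{MP}. The weak form that we need has a short proof.

\begin{lemma}\label{smooth}
Let $v$ be a piecewise affine homeomorphism on $\Omega$ with $J_v>0$, let $\delta:\Omega\to(0,\infty)$ be continuous, and let $\eps>0$. There is a smooth map $\tilde v$ with $J_{\tilde v}>0$, $|\tilde v-v|<\delta$ and $\|D\tilde v-Dv\|_{L^1}<\eps$.
\end{lemma}
\begin{proof}
Near a vertex, say $0=v(0)$, we have in complex notation $v(e^{s+i\theta})=e^{s+i\theta+g(\theta)}$. Here $g$ is continuous, piecewise smooth and $2\pi$-periodic, and $1+\operatorname{Im}g'\geq c$ for some $c\in(0,1)$. Replace $g(\theta)$ by $\chi(s+T)g(\theta)$, where $\chi:\R\to[0,1]$ is smooth, vanishes near $-\infty$, and equals $1$ on $[0,\infty)$. The Jacobian of the exponent with respect to $(s,\theta)$ is at least $c-C(g)\|\chi'\|_{L^\infty}$, and we fix $\chi$ so that this is positive. The map is changed only in the disk of radius $e^{-T}$, with a Lipschitz constant independent of $T$. Doing this at each vertex, with its own large $T$, we get a map $v_1$ with $|v_1-v|<\delta/2$ and $\|Dv_1-Dv\|_{L^1}<\eps/2$.

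The map $v_1$ is a translation near each vertex, and it is smooth with positive Jacobian on each closed triangle. At a point of a side, the two one-sided differentials differ by a matrix of rank at most one. So the determinant is affine, hence positive, on the segment joining them. Therefore each compact $K\subseteq\Omega$ admits $\sigma>0$ with the following property: for $x\in K$, every matrix within distance $\sigma$ of $\conv Dv_1(B(x,\sigma))$ has positive determinant.

Take a locally finite smooth partition of unity $\{\zeta_j\}_{j\geq1}$ with compact supports, and let $\sigma_j$ correspond to the support of $\zeta_j$. As in the Meyers--Serrin theorem, set $\tilde v=\sum\zeta_j\,(v_1*\rho_j)$, with mollifiers $\rho_j$ supported in $B(0,\sigma_j)$. Then
\[
D\tilde v=\sum\zeta_j\,(Dv_1*\rho_j)+\sum(v_1*\rho_j-v_1)\otimes D\zeta_j\,.
\]
If the $\rho_j$ are concentrated enough, the two required estimates hold, and the $j$-th term of the last sum is at most $2^{-j}\sigma_j$. At a point $x$, the property above, for the largest $\sigma_j$ with $x\in\operatorname{spt}\zeta_j$, gives $J_{\tilde v}(x)>0$.
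\end{proof}

\section{Properties of piecewise affine and bi-Sobolev homeomorphisms}\label{main}

The basic inequality holds for every triangulation by diagonals, however thin its triangles are.

\begin{lemma}\label{diagonals}
Let a convex polygon $Q$ be triangulated by diagonals, and let $g:Q\to\R^2$ be continuous and affine on each triangle. Then
\[
2\int_Q|Dg|\leq\ell(Q)\,V(g,\partial Q)\,.
\]
\end{lemma}
\begin{proof}
In a triangle $T=xyz$, the barycentric coordinates of $x$ and $z$ have gradients of length $|y-z|/(2|T|)$ and $|x-y|/(2|T|)$. Hence, if $g$ is affine on $T$,
\begin{equation}\label{triangle}
2\int_T|Dg|\leq|x-y|\,|g(z)-g(y)|+|y-z|\,|g(x)-g(y)|\,.
\end{equation}
Let $x_0,\dots,x_n$ be the vertices of $Q$, in order. For $i<k$, let $a_{ik}$ be the length of the path $x_ix_{i+1}\dots x_k$, and $b_{ik}$ the variation of $g$ along it. If $x_ix_k$ is a side of one of the triangles, let $I_{ik}$ be the integral of $|Dg|$ over the polygon $x_ix_{i+1}\dots x_k$. We claim that $2I_{ik}\leq a_{ik}b_{ik}$.

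This is trivial for $k=i+1$. Otherwise, the triangulation contains a triangle $x_ix_jx_k$ with $i<j<k$. By induction on $k-i$ and~\eqref{triangle},
\[
2I_{ik}\leq a_{ij}b_{ij}+a_{jk}b_{jk}+\big(a_{ij}b_{jk}+a_{jk}b_{ij}\big)=a_{ik}b_{ik}\,.
\]
The case $i=0$, $k=n$ gives the lemma.
\end{proof}

No injectivity was needed, so the lemma applies to $g-M$ as well as to $g$. This yields the extension result.

\begin{prop}\label{ext}
Let $Q$ be a convex polygon, let $\varphi:\partial Q\to\R^2$ be piecewise linear and injective, and let $M$ be any matrix. Then $\varphi$ extends to a finitely piecewise affine homeomorphism $h$ of $Q$ onto the polygon bounded by $\varphi(\partial Q)$, with
\begin{equation}\label{extest}
\int_Q|Dh-M|\leq\ell(Q)\,V(\varphi-M,\partial Q)\,.
\end{equation}
\end{prop}
\begin{proof}
If $\varphi-M$ is constant we take $h$ affine, so assume that it is not. Let $x_0,\dots,x_n$ be the corners of $Q$ and the break points of $\varphi$, in order. Triangulate the polygon bounded by $\varphi(\partial Q)$ by diagonals, in any way, with vertices exactly the points $\varphi(x_i)$. (A vertex with a flat angle can be inserted at the end, by splitting the triangle on whose side it lies.)

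Replace each side of $Q$ by a very flat outer circular arc with the same endpoints, and move each $x_i$ to the nearest point $x_i'$ of its arc. The polygon $Q'=x_0'\dots x_n'$ has all its angles less than $\pi$, so the diagonals with the same pairs of indices triangulate $Q'$. The map $g$ which is affine on these triangles and sends $x_i'$ to $\varphi(x_i)$ is then a homeomorphism. By Lemma~\ref{diagonals},
\begin{equation}\label{half}
\int_{Q'}|Dg-M|\leq\frac12\,\ell(Q')\,V(g-M,\partial Q')\,.
\end{equation}
Fix a point $c$ inside $Q$, and let $\psi:Q\to Q'$ map each triangle $cx_ix_{i+1}$ affinely onto $cx_i'x_{i+1}'$, with cyclic indices. Then $h=g\circ\psi$ is a finitely piecewise affine homeomorphism extending $\varphi$, and
\[
Dh-M=\big(Dg(\psi)-M\big)D\psi+M(D\psi-I)\,.
\]
As the arcs flatten, $D\psi\to I$ uniformly, and the right side of~\eqref{half} tends to half of the right side of~\eqref{extest}. So~\eqref{extest} holds for sufficiently flat arcs.
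\end{proof}

We turn to the inverses. This is the only place where the assumption $u^{-1}\in W^{1,1}$ is used.

\begin{theorem}\label{inverse}
Let $u:\Omega\to\Delta$ be bi-Sobolev, and let $v_n$ be diffeomorphisms or piecewise affine homeomorphisms of $\Omega$ onto $\Delta$, with $J_{v_n}>0$. Suppose that $v_n\to u$ and $v_n^{-1}\to u^{-1}$ uniformly, and that $Dv_n\to Du$ in $L^1(\Omega)$. Then $Dv_n^{-1}\to Du^{-1}$ in $L^1(\Delta)$.
\end{theorem}
\begin{proof}
Write $w=u^{-1}$ and $w_n=v_n^{-1}$. It is enough to argue along subsequences, so we assume $Dv_n\to Du$ almost everywhere. In particular $J_u\geq0$.

Identity~\eqref{formal} holds for each $v_n$, and $Dw_n\to Dw$ as distributions. Hence~\eqref{formal} holds for $u$. Both sides are integrals of $\zeta$ against finite measures, so it holds for every bounded Borel $\zeta$. Let $Z$ be as in Lemma~\ref{area}. Taking $\zeta$ equal to zero outside $u(Z)$, we find
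\begin{equation}\label{zero}
Dw=0\qquad\text{a.e. in }u(Z)\,.
\end{equation}
By Lemma~\ref{area}, the left side of~\eqref{formal} therefore equals $\int_\Omega\zeta(u)\,Dw(u)\,J_u$. Since $\zeta\circ u$ is an arbitrary bounded Borel function on $\Omega$,
\begin{equation}\label{chain}
\adj Du=J_u\,Dw(u)\qquad\text{a.e. in }\Omega\,.
\end{equation}

Now let $G$ be a continuous matrix field with compact support in $\Delta$. Changing variables,
\[
\int_\Delta\big(|Dw_n-G|-|G|\big)=\int_\Omega\Big(\big|\adj Dv_n-J_{v_n}G(v_n)\big|-\big|J_{v_n}G(v_n)\big|\Big)\,.
\]
The Jacobians may concentrate. But, as in the Brezis--Lieb lemma, the subtraction makes this harmless: the last integrand is bounded in absolute value by $|Dv_n|$, which converges in $L^1$. So we can pass to the limit under the integral. By~\eqref{chain}, Lemma~\ref{area} and~\eqref{zero}, the limit is
\[
\int_\Omega\big(|Dw-G|-|G|\big)(u)\,J_u=\int_\Delta\big(|Dw-G|-|G|\big)\,.
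\]
Thus $\|Dw_n-G\|_{L^1}\to\|Dw-G\|_{L^1}$. It follows that $\limsup\|Dw_n-Dw\|_{L^1}\leq2\|Dw-G\|_{L^1}$, which is as small as we wish.
\end{proof}

\begin{remark}
By~\eqref{zero} and~\eqref{chain}, $Du=0$ almost everywhere on $\{J_u=0\}$, and $\int_\Omega|Du|=\int_\Delta|Du^{-1}|$. These known facts~\cite{CHM,DDSS} are ingredients of the proof in~\cite{P}, while here they are by-products. Identity~\eqref{formal} is also known, even for $BV$ homeomorphisms: see~\cite{DMSS}, where it is credited to Quittnerov\'a.
\end{remark}

\section{Approximation of bi-Sobolev homeomorphisms}\label{approx}

Steps~I and~II below prove the theorem for a general open set. Steps~III and~IV are needed only for the claim about finite triangulations.

\begin{proof}[Proof of Theorem~A]
We will obtain $u_\eta-u\in C_0(\Omega)$, which implies the claim about the boundary values. We can treat the components of $\Omega$ separately, with errors $2^{-j}\eta$, and compose with a reflection where needed. So we assume that $\Omega$ is connected and that $u$ is sense-preserving. Fix $\eps>0$.

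\step{I}{The construction.}
After a generic translation, $u$ has locally finite variation in $\Omega$ along every line of the dyadic grids. Let $P_1,P_2,\dots$ be the maximal closed dyadic squares of side at most $1$ whose concentric triples lie in $\Omega$. They form a locally finite tiling of $\Omega$, and $V(u,\partial P_k)<\infty$. By compactness, there are numbers $0<\delta_k\leq2^{-k}\eps$ such that
\begin{equation}\label{modulus}
x\in P_k,\quad y\in\Delta,\quad|y-u(x)|<\delta_k\qquad\Longrightarrow\qquad|u^{-1}(y)-x|<\eps\,.
\end{equation}
By Lemma~\ref{grid}, divide each $P_k$ into rectangles $Q$ with $\diam u(Q)<\delta_k$, so that the sum in~\eqref{gridest} is less than $2^{-k}\eps$. These rectangles are our cells, and their corners divide their boundaries into edges.

Apply Lemma~\ref{linear} to $u$. We take $\varphi$ so close to $u$ that each $\varphi(\partial Q)$, like $u(\partial Q)$, winds once counterclockwise around a chosen point inside $u(\partial Q)$. Extend $\varphi$ to each $Q$ by Proposition~\ref{ext}, with $M=M_Q$. Each extension is sense-preserving, so we get a piecewise affine map $v$ on $\Omega$ with $J_v>0$.

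\step{II}{The estimates.}
By~\eqref{extest} and Lemma~\ref{linear}\,(ii),
\begin{equation}\label{gradient}
\int_\Omega|Du-Dv|\leq\sum_Q\bigg(\int_Q|Du-M_Q|+\ell(Q)\,V(u-M_Q,\partial Q)\bigg)<\eps\,.
\end{equation}
Moreover $v(Q)\subseteq\conv\varphi(\partial Q)\subseteq\conv u(Q)$, and so
\begin{equation}\label{uniform}
|v-u|<\delta_k\qquad\text{on }P_k\text{, for every }k\,.
\end{equation}
By Lemma~\ref{smooth}, there is also a smooth map with positive Jacobian which satisfies $\|Du-Dv\|_{L^1}<\eps$ and~\eqref{uniform}. Let $v$ denote either of the two maps.

By~\eqref{uniform}, we have $\|v-u\|_{L^\infty}\leq\eps$ and $v-u\in C_0(\Omega)$. Lemma~\ref{degree} shows that $v$ is a homeomorphism onto $\Delta$, hence a diffeomorphism in the smooth case. Taking $y=v(x)$ in~\eqref{modulus} gives $\|v^{-1}-u^{-1}\|_{L^\infty}\leq\eps$. Theorem~\ref{inverse} now shows that $\|Dv^{-1}-Du^{-1}\|_{L^1}\to0$ as $\eps\to0$. So $u_\eta=v$ satisfies~\eqref{estimate} for small $\eps$.

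\step{III}{Finite triangulations.}
Let $\Omega$ be a polygon, that is, a bounded domain whose boundary consists of finitely many disjoint simple closed polygonal curves. Let $u$ be continuous on $\overline\Omega$ and piecewise linear on $\partial\Omega$. Since $u^{-1}$ is continuous on $\Delta$, we have $u(\partial\Omega)\cap\Delta=\emptyset$. Hence $u$ is finite-to-one on $\overline\Omega$. It is also locally injective, except at finitely many \emph{folds}: these are the points of $\partial\Omega$ whose two adjacent boundary segments are mapped into the same ray. We first assume that there are no folds.

Cut $\overline\Omega$ into finitely many simple polygons $P_k$, by one generic vertical line through each hole. Then $V(u,\partial P_k)<\infty$. By Proposition~\ref{ext}, there are sense-preserving, finitely piecewise affine homeomorphisms $\Phi_k:[0,1]^2\to P_k$, which we fix independently of $\eps$. Apply Lemma~\ref{grid} to $f_k=u\circ\Phi_k$. For small $\eps$, the map $f_k$ is injective on each rectangle $Q$.

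Take the sets $\Phi_k(Q)$ as cells. Choose the edges so that $\Phi_k^{-1}$ is affine on those contained in $P_k$, and $u$ is affine on those contained in $\partial\Omega$. Choose $\varphi$ as in Step~I. By Lemma~\ref{linear}\,(ii), we have $\varphi=u$ on $\partial\Omega$ and
\[
V(\varphi\circ\Phi_k-M_Q,\partial Q)\leq V(f_k-M_Q,\partial Q)\,.
\]
Define $v\circ\Phi_k$ on $Q$ as the extension of $\varphi\circ\Phi_k$ given by Proposition~\ref{ext}. Then $v$ is finitely piecewise affine, $J_v>0$, and $v=u$ on $\partial\Omega$. By Lemma~\ref{degree}, $v$ is a homeomorphism of $\Omega$ onto $\Delta$. As in Step~II, $\|Du-Dv\|_{L^1}\leq C\eps$, with $C$ depending only on the maps $\Phi_k$. Also $v(\Phi_k(Q))\subseteq\conv f_k(Q)$, so $v\to u$ uniformly as $\eps\to0$.

To apply Theorem~\ref{inverse}, it remains to check that $v^{-1}\to u^{-1}$ uniformly. The set $E=u^{-1}\big(v(\Omega\cap\Phi_k(Q))\big)$ is connected, it meets $\Phi_k(Q)$ by the choice of $\varphi$, and $\diam u(E)\leq\diam f_k(Q)$. Hence $\diam E\to0$ as $\eps\to0$, uniformly in $Q$. Indeed, otherwise a Hausdorff limit of the sets $\overline E$ would be a non-trivial continuum on which $u$ is constant. For $x\in\Omega\cap\Phi_k(Q)$ we have $|u^{-1}(v(x))-x|\leq\diam E+\diam\Phi_k(Q)$, which gives the claim.

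\step{IV}{Folds.}
If there are folds, choose the cuts and the maps $\Phi_k$ so that no fold lies on a cut or is the image of a corner of $[0,1]^2$. For small $\eps$, the map $f_k$ can fail to be injective on a rectangle $Q$ only if a side $S$ of $Q$ contains in its interior a point $a$ for which $\Phi_k(a)$ is a fold. In this case $f_k(S)$ is a segment ending at $f_k(a)$. The bounded open set $f_k(\operatorname{int}Q)$ has boundary $f_k(\partial Q)$, so it contains a small disk around $f_k(a)$ slit along that segment.

Prolong the segment beyond $f_k(a)$ until it first meets $f_k(\partial Q)$, at a point $f_k(b)$ with $b\in\partial Q\setminus S$. The prolongation is the image of a crosscut of $Q$ from $a$ to $b$. This crosscut divides $Q$ into two closed Jordan regions, and $f_k$ is injective and sense-preserving on each of them.

Now split $Q$ along the straight chord $[a,b]$. As boundary datum use $f_k$ on $\partial Q$, and on the chord the affine map with end values $f_k(a)$ and $f_k(b)$. On the boundaries of the two convex halves, this datum parametrizes the positively oriented Jordan curves which bound the images of the two regions. Its values lie in $f_k(Q)$. Moreover, on each half, the perimeter and the variation of the datum minus $M_Q$ do not exceed $\ell(Q)$ and $V(f_k-M_Q,\partial Q)$ respectively. So the construction of Step~III applies to the two halves in place of $Q$. The bound on $\|Du-Dv\|_{L^1}$ is at most doubled, and the uniform estimates, applied to the whole of $Q$, are unchanged.
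\end{proof}

\begin{remark}
By~\eqref{uniform} we also have $\|v-u\|_{L^1}\leq\eps$, even if $\Omega$ has infinite area. The same holds for the inverses if $\eps$ is replaced in~\eqref{modulus} by $2^{-k}\eps/(1+|\conv u(P_k)|)$. Notice also that Steps~I and~II, without the final use of Theorem~\ref{inverse}, apply to every $W^{1,1}$ homeomorphism. So they prove the approximation theorem of~\cite{HP} as well.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ASS} B. Aronov, R. Seidel \& D. Souvaine, On compatible triangulations of simple polygons, Comput. Geom. {\bf 3} (1993), 27--35.

\bibitem{BG} H. Boedihardjo \& X. Geng, Simple piecewise geodesic interpolation of simple and Jordan curves with applications, arXiv:1309.1576.

\bibitem{CHM} M. Cs\"ornyei, S. Hencl \& J. Mal\'y, Homeomorphisms in the Sobolev space $W^{1,n-1}$, J. Reine Angew. Math. {\bf 644} (2010), 221--235.

\bibitem{DP} S. Daneri \& A. Pratelli, Smooth approximation of bi-Lipschitz orientation-preserving homeomorphisms, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 31} (2014), 567--589.

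\bibitem{DPP} G. De Philippis \& A. Pratelli, The closure of planar diffeomorphisms in Sobolev spaces, arXiv:1710.07228.

\bibitem{DDSS} P. Di Gironimo, L. D'Onofrio, C. Sbordone \& R. Schiattarella, Anisotropic Sobolev homeomorphisms, Ann. Acad. Sci. Fenn. Math. {\bf 36} (2011), 593--602.

\bibitem{DMSS} L. D'Onofrio, J. Mal\'y, C. Sbordone \& R. Schiattarella, On $BV$ homeomorphisms, arXiv:2003.13664.

\bibitem{H} P. Haj\l asz, Change of variables formula under minimal assumptions, Colloq. Math. {\bf 64} (1993), 93--101.

\bibitem{HP} S. Hencl \& A. Pratelli, Diffeomorphic approximation of $W^{1,1}$ planar Sobolev homeomorphisms, J. Eur. Math. Soc. {\bf 20} (2018), 597--656.

\bibitem{IKO} T. Iwaniec, L. V. Kovalev \& J. Onninen, Diffeomorphic approximation of Sobolev homeomorphisms, Arch. Rational Mech. Anal. {\bf 201} (2011), 1047--1067.

\bibitem{MP} C. Mora-Corral \& A. Pratelli, Approximation of piecewise affine homeomorphisms by diffeomorphisms, J. Geom. Anal. {\bf 24} (2014), 1398--1424.

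\bibitem{P} A. Pratelli, On the bi-Sobolev planar homeomorphisms and their approximation, arXiv:1509.01045.

\end{thebibliography}

\end{document}
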